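# A complete devil's staircase of locked patterns in a Cahn-Hilliard model for Langmuir-Blodgett transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Locking to a periodically prestructured substrate is analyzed in the generalized Cahn-Hilliard model of Langmuir-Blodgett transfer, where it has so far been known from simulations. For a stable liquid-expanded monolayer and a prestructure of widely spaced lines, every rational wavenumber ratio in (0,1] is proved to occur, for all times and on an open set of parameters and initial states. The limiting Arnold tongues are given by explicit series and form a complete devil's staircase. In two dimensions, the locked stripes are linearly stable against transverse perturbations.

## 1. Introduction

Periodically driven nonlinear systems often respond at a rational multiple of the driving frequency [1]. In coating processes this effect can fix the wavelength of a deposit. One example is Langmuir-Blodgett (LB) transfer, in which a plate is withdrawn through a floating monolayer. Substrate-mediated condensation (SMC) converts part of the liquid-expanded (LE) monolayer into the liquid-condensed (LC) phase, and a prestructure on the plate acts as a periodic drive.

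Locking to such prestructures was found numerically in a thin-film model [2]. Wilczek and Gurevich [3] then computed Arnold tongues for several ratios in the reduced Cahn-Hilliard model of Ref. [4]. They also observed that a prestructure extends the patterning regime and can stabilize stripes in two dimensions. Later studies treated experiments [5], the unforced bifurcation structure [6] and modulated velocities, for which simulations show a staircase of plateaus [7].

Rigorous work on the LB model covers well-posedness [8] and convergence to steady states at small velocity [9]. For related Cahn-Hilliard equations there are Hopf bifurcation theorems for fronts [10] and an analysis of 1:1 locking to a traveling forcing [11]. To our knowledge, no locked pattern of the LB model has been established analytically, and no formula for its tongues is known.

Here we prove locking at every rational ratio in (0,1] and determine the limiting tongue boundaries. The result concerns the full fourth-order equation and holds for infinite time. It is asymptotic, and its regime differs from the one simulated in Ref. [3]. The trough is distant and holds a thermodynamically stable LE phase, the favorable stripes are narrow compared with their spacing, and the contrast is finite. The patterns are therefore created by the prestructure, outside the natural patterning regime.

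The mechanism is inhibition by diffusive depletion, as in Liesegang patterns [12]. It leads to a threshold recurrence of Caianiello's type [13]. For exponential memory, Nagumo and Sato [14] showed that this recurrence has a Cantor-function response, and similar combinatorics occurs in Ising chains [15]. Related switching patterns arise in lattice diffusion with hysteresis [16]. The combinatorial part of Section 4 adapts these classical ideas. The new step is to show that the Cahn-Hilliard dynamics follows such a recurrence.

Section 2 introduces the model, and Section 3 treats a single line of the prestructure. Section 4 gives the tongues and the locking theorem, which is proved in Section 5. Section 6 deals with two dimensions.

## 2. Model equations

In one dimension the model of Ref. [3] is

$$
\partial_t c=\partial_x^2\left[-\partial_x^2c+f(c)-\mu S\,\big(1+\rho\, m(x-vt)\big)\right]-v\,\partial_xc ,\tag{1}
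$$

with $f(c)=c^3-c$ and $S=\frac12[1+\tanh(x/l_s)]$. Here $v$ is the transfer velocity, $\mu$ the SMC strength and $\rho\in(0,1)$ the contrast. We take $x\in\mathbb R$ and $c\to c_0<-1$ as $x\to-\infty$. The prestructure has $m=1$ on stripes of width $2\ell$, called *lines*, and $m=-1$ between them. Its period is $L_{\rm pre}=2\pi/k_{\rm pre}$.

We set

$$
\epsilon=\frac1{L_{\rm pre}},\quad \lambda=\epsilon l_s,\quad V=\frac v\epsilon,\quad a_0=f'(c_0),\quad P=\frac V{a_0},\quad G=2\mu\rho,\quad\bar\mu=\mu(1-\rho).\tag{2}
$$

The scaled coordinates are $X=\epsilon x$, $T=\epsilon vt$ and $Z=X-T$. From now on, time derivatives are taken at fixed $Z$, that is, on the substrate.

Line $n$ sits at $Z_n=X_a-n$, so its laboratory position is $X_n=X_a+T-n$. The constant $X_a$ only fixes the origin of time and is chosen below. Near line $n$ we use $\xi=(Z-Z_n)/\epsilon$. The indicator function of the lines is $g$.

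The background concentration $b(X)$ is defined by

$$
V(b-c_0)=\big(f(b)-\bar\mu S\big)',\qquad b(+\infty)=c_0 .\tag{3}
$$

It lies on a stable manifold of the autonomous system for $(b,S)$, so for large $X$ it is a smooth function of $e^{-2X/\lambda}$. The sign of $S'$ gives $b<c_0$. Hence $f(b)-\bar\mu S$ decreases, and $f(b)\ge f(c_0)-\bar\mu$. For decreasing $X$ the value $c_0$ is attracting, so $b\to c_0$ exponentially as $X\to-\infty$ as well. We write $a=f'(b)$.

With $c=b+w$ and $w=\epsilon u$, Eq. (1) becomes exactly

$$
Vu_T=U_{ZZ},\qquad \epsilon U=-\epsilon^2c_{ZZ}+f(c)-f(b)-GSg .\tag{4}
$$

## 3. Condensation on a single line

The equilibria of one line far behind the meniscus solve

$$
-w''+W'(w)=Gg(\xi),\qquad W(w)=\tfrac14w^2\left[(w+2c_0)^2+2(c_0^2-1)\right].\tag{5}
$$

They are the critical points in $H^1(\mathbb R)$ of $E[w]=\int(\frac12w'^2+W-Ggw)\,d\xi$. Since $W>0$ for $w\ne0$, the equation without a line has no nonzero solution in $H^1$.

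**Lemma 1.** *For all sufficiently large $\ell$ there is a value $G=G_c$ at which (5) has exactly two solutions $\phi_0<\phi_1$.*

* *The empty state has $c_*=c_0+\phi_0<0$. Its Hessian $-\partial_\xi^2+f'(c_*)$ is nonnegative and has a zero mode $\psi>0$.*
* *The filled state $\phi_1$ is the unique minimizer of $E$. Its Hessian is positive definite, and $\max(c_0+\phi_1)>0$.*

*Proof.* The function $W'$ has the local maximum $G_0=2/(3\sqrt3)-f(c_0)$ at $w_s=-1/\sqrt3-c_0$. For $G>G_0$, the equation $W'=G$ has a single root $w_u$. By the maximum principle and the first integrals on and off the line, every solution is even, with a maximum $s\in(0,w_u)$ and the edge value $s-W(s)/G$. Solutions therefore correspond to the roots of

$$
\ell=\mathcal T(s):=\int_0^{W(s)/G}Q^{-1/2}\,dy,\qquad Q=2\int_{s-y}^s(G-W')\,dw .\tag{6}
$$

An even zero mode exists exactly when $\mathcal T'(s)=0$.

As $G\downarrow G_0$, the function $\mathcal T$ stays bounded away from $w_s$ and $w_u$, while $\mathcal T(w_s)\to\infty$. As $s\uparrow w_u$, both $\mathcal T$ and $\mathcal T'$ tend to $+\infty$, uniformly in $G$. Indeed, $\mathcal T'$ equals $\int Q^{-3/2}[W'(s)-W'(s-y)]\,dy$ up to a bounded term, and $W''(w_u)>0$.

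For large $\ell$, choose $G_c$ near $G_0$ such that $\max_{s\le-c_0}\mathcal T=\ell$. Then (6) has one simple root near $w_u$, which defines $\phi_1$. All other roots are maxima of $\mathcal T$ near $w_s$. Thus the minimal positive solution $\phi_0$, which is semistable, has a zero mode, and this mode is its ground state.

Suppose now that $-c''+f(c)=f(c_0)+G_cg+h$. Subtracting the equation for $c_*$ and testing with $\psi$ gives

$$
\int\psi h\,d\xi=\int\psi\,(c-c_*)^2(c+2c_*)\,d\xi .\tag{7}
$$

For $h=0$, this shows that $\phi_0$ is the only solution with $c\le0$. It is not a minimizer, because the cubic term $\int c_*\psi^3$ does not vanish. The minimum of the coercive functional $E$ is therefore attained at $\phi_1$. ∎

We normalize $\int\psi=1$ and define

$$
\beta=\int g\psi,\qquad M_0=\int\phi_0,\qquad \Delta M=\int(\phi_1-\phi_0).
$$

The functional $E$ is henceforth taken at $G=G_c$.

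A line at a finite position $X$ has an empty state $\phi(\xi;X)$ solving

$$
-\phi''+f(b+\phi)-f(b)=G_cS(X)\,g,\qquad 0<\phi<\phi_0 .\tag{8}
$$

It exists because $f$ is concave for $c\le0$, which makes $\phi_0$ a supersolution. Since $f'(b+\phi)>f'(c_*)$, it is unique, strictly stable and smooth in $X$. Upstream it is $O(S)$.

By (7), the fold at $\phi_0$ is nondegenerate. Lyapunov-Schmidt reduction then shows that, for large $X$, $\phi$ is a smooth function of $e^{-X/\lambda}$ with limit $\phi_0$.

## 4. Synchronization with periodic prestructures in 1D

We fix $\mu>G_c/2$ and parametrize the contrast by a number $\theta$:

$$
\rho=\frac1{2\mu}\left[G_c+\frac{a_0\,(M_0+\theta\,\Delta M)}{\beta L_{\rm pre}}\right].\tag{9}
$$

By (4), the excess field at a line is $h=\epsilon U+f(b)-f(c_0)+(GS-G_c)g$. Let

$$
\Theta(X)=f(c_0)-f(b)+G\beta(1-S),
$$

which is asymptotic to a positive multiple of $e^{-2X/\lambda}$. We define $X_a$ by $\Theta(X_a)=\epsilon a_0\Delta M$, so that $X_a=\frac\lambda2\ln(1/\epsilon)+O(1)$. The distance of line $n$ from its fold is measured by

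$$
\eta_n:=-\frac{\int\psi h\,d\xi}{\epsilon a_0\Delta M}
=\frac{\Theta(X_n)}{\Theta(X_a)}\big(1+O(\epsilon)\big)-\theta-\frac{a_0M_0+\int\psi U\,d\xi}{a_0\Delta M}.\tag{10}
$$

By (7), the line can be empty only while $\eta_n\ge0$.

We first describe the mechanism heuristically. Every line adsorbs the mass $M_0$ at the meniscus. If it condenses, which we denote by $s_n=1$, it takes up the further mass $\Delta M$ near $T=n$. Otherwise $s_n=0$. Diffusion then gives

$$
U\simeq-a_0(M_0+\Delta M\,d),\qquad d=\sum_{j<T}s_j\,\Gamma(Z-Z_j,T-j),\tag{11}
$$

where $\Gamma(Z,T)=\sqrt{P/4\pi T}\,e^{-PZ^2/4T}$. Hence

$$
\eta_n\simeq e^{-2(T-n)/\lambda}+d(Z_n,T)-\theta .\tag{12}
$$

For small $\lambda$ this suggests the rule

$$
s_n=1\iff\sum_{j\ge1}K_js_{n-j}<\theta,\qquad K_j=\sqrt{\frac P{4\pi j}}\;e^{-Pj/4}.\tag{13}
$$

For $0<\nu\le1$, and with $K_0=\infty$, we define

$$
\theta_-(\nu)=\sum_{i\ge1}K_{\lfloor i/\nu\rfloor},\qquad
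\theta_+(\nu)=\sum_{i\ge1}K_{\lceil i/\nu\rceil-1}.\tag{14}
$$

The *pattern of ratio $\nu$* has $s_n=1$ exactly at the sites $n_l=\lfloor l/\nu\rfloor$, $l\in\mathbb Z$.

**Proposition 1.** *Let $\nu=p/q$ be in lowest terms.*

*(a) For $\theta_-(\nu)<\theta<\theta_+(\nu)$, the pattern of ratio $\nu$ solves (13).*

*(b) These intervals are disjoint, are ordered like the ratios, and cover $\theta>0$ up to a set of measure zero. For $q\ge2$ their width is*

$$
\theta_+-\theta_-=\sum_{j\ge1}(K_{jq-1}-K_{jq})>0 .\tag{15}
$$

*(c) If $P\ge4\ln2$ and $\theta$ lies in the interval of $\nu$, then (13) produces the density $\nu$ from every initial history.*

*Proof.* (a) The difference $n_l-n_{l-i}$ lies between $\lfloor i/\nu\rfloor$ and $\lceil i/\nu\rceil$. The sum in (13) is therefore at most $\theta_-$ at a filled site. From an empty site, the $i$th preceding filled site is at most $\lceil i/\nu\rceil-1$ steps away, so the sum is at least $\theta_+$.

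(b) Termwise comparison gives $\theta_+(\nu)<\theta_-(\nu')$ for $\nu<\nu'$. The two series in (14) differ only where $p$ divides $i$, which gives (15). Each $n\ge2$ is a multiple of the denominators of exactly $n-1$ fractions in $(0,1)$. The widths thus add up to

$$
\sum_{n\ge2}(n-1)(K_{n-1}-K_n)=\sum_{n\ge1}K_n=\theta_-(1).
$$

(c) Here $K_{j+1}<K_j/2$, so $K_j$ exceeds the sum of all later coefficients. For any block $B$, the words $0B0$ and $1B1$ cannot both be produced, since the sum in (13) would be larger at the end of the second. The output is therefore balanced [17, Sec. 2.1]. Its gaps are bounded, so its filled sites satisfy $n_l=l/\nu'+O(1)$ for some $\nu'>0$.

Along indices at which $n_l-l/\nu'$ approaches its lower limit, eventually $n_l-n_{l-i}\le\lfloor i/\nu'\rfloor$ for each $i$. Hence $\theta\ge\theta_-(\nu')$. If $\nu'<1$, the upper limit and the empty site $n_l-1$ give $\theta\le\theta_+(\nu')$ in the same way. By the ordering in (b), $\nu'=\nu$. ∎

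The rule (13) tests each line only once. In the continuum problem a skipped line might condense later, when the depletion has spread. The next lemma excludes this.

**Lemma 2.** *Let $\nu<1$, $j=\lceil1/\nu\rceil-1$ and $\Pi=Pj\ge8$. In the pattern of ratio $\nu$, every empty site satisfies $d(Z_n,n+t)\ge\theta_+(\nu)$ for all $t\ge0$.*

*Proof.* Put $j_i=\lceil i/\nu\rceil-1$, so that $ij\le j_i\le i(j+1)-1$. Since $\Gamma(y,y+t)$ decreases in $y$, we have $d\ge\sum_i\Gamma(j_i,j_i+t)$.

The inequality $\Gamma(y,y+t)\ge\Gamma(y,y)$ is equivalent to

$$
(1+1/r)\ln(1+r)\le Py/2,\qquad r=t/y .
$$

The left side is at most $1+\ln(1+r)$. So if $1+t/j\le e^{\Pi/2}/4$, the claim holds term by term.

Otherwise, substitute $z=y/\sqrt{y+t}$, for which $dz\le dy/\sqrt{y+t}$. This gives

$$
d\ge\frac1{j+1}\int_j^\infty\Gamma(y,y+t)\,dy\ge\frac1{2j}\left[\frac12-\sqrt{\frac{\Pi}{4\pi(1+t/j)}}\right]\ge\frac{1/4-A}{j},
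$$

where $A=\sqrt{\Pi/4\pi}\,e^{-\Pi/4}<0.11$. Thus $d>0.14/j$, whereas $\theta_+\le\sum_iK_{ij}\le A/[j(1-e^{-2})]<0.13/j$. ∎

For the pattern of ratio $\nu$, let $\Phi=\sum_n\Phi_n$, with $\Phi_n$ centered on line $n$. We take $\Phi_n=\phi_1$ if $s_n=1$ and $T>n$, and $\Phi_n=\phi(\cdot\,;X_n)$ otherwise.

**Theorem 1.** *Fix $c_0<-1$, $\ell$ as in Lemma 1, and $\mu>G_c/2$. Let $\nu=p/q\in(0,1]$, and let $\rho$ be given by (9) with*

$$
\theta_-(\nu)<\theta<\theta_+(\nu).
$$

*If $\nu<1$, assume $P(\lceil1/\nu\rceil-1)\ge8$. For every sufficiently small $\lambda$ there is an $\epsilon_0>0$ such that the following holds for $\epsilon<\epsilon_0$.*

*For a nonempty open set of initial states, specified in Section 5.2, the solution of (1) exists for all later times. Line $n$ carries an LC domain for all $T\ge n+\frac18$ if $s_n=1$, and never if $s_n=0$. The mean wavenumber $k$ of the deposit therefore satisfies*

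$$
k/k_{\rm pre}=p/q
$$

*exactly. Moreover, $c-b-\Phi\to0$ as $\epsilon\to0$, uniformly in space and time outside the sets $|Z-Z_n|<\frac14$, $|T-n|<\frac18$ with $s_n=1$. The smallness conditions are uniform on compact sets of admissible $(P,\theta)$.*

Equations (9) and (14) give the tongues in the $(v,\rho)$ plane. For $vL_{\rm pre}\ge8a_0$ the theorem covers all ratios, and hence almost every $\theta>0$. Any finite list of ratios is then realized on one and the same substrate geometry.

For example, at $P=8$ the 1:2 tongue is $0.0105<\theta<0.1091$, the 2:3 tongue is $0.1093<\theta<0.1185$, and 1:1 locking holds for $\theta>0.1196$.

## 5. Locking in the full equation

The proof is a continuation argument. We assume bounds that keep the empty lines stable, and show that the solution then obeys stricter ones.

The *cell* of line $n$ is $|Z-Z_n|\le\frac12$. We cut off $\Phi_n$ and $\psi$ at its ends and omit the resulting exponentially small errors. Constants $C$ and terms $o(1)$, taken as $\epsilon\to0$, are uniform in $n$, $T$ and the initial state. We write $\Omega(X)=\min(1,e^{\kappa X})$, where $\kappa>0$ is small compared with $V/\max a$ and $1/\lambda$.

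### 5.1 The comparison field

Write $U=au+F$, where by (4)

$$
F=\epsilon^{-1}(3bw^2+w^3-GSg)-\partial_Zw_\xi-\epsilon b''.\tag{16}
$$

If $u=Y_{ZZ}$ with $Y$ decaying upstream, then $VY_T=aY_{ZZ}+F$. For $0<\kappa'<V/\max a$, the equation $(a\varpi)'+V\varpi=e^{-\kappa'X}$ has a solution $\varpi\asymp e^{-\kappa'X}$. Testing with $\varpi Y$ gives

$$
\frac d{dT}\int\varpi Y^2+\frac1C\int\varpi\,(Y^2+Y_Z^2)\le C\sum_ne^{-\kappa'X_n}\|F\|_n^2 ,\tag{17}
$$

where $\|\cdot\|_n$ is the local $H^{-1}(dZ)$ norm at cell $n$.

Now replace $F$ by

$$
F^0=-\sum_na(X_n)\,\mathcal M_n\,\delta(Z-Z_n),\qquad\mathcal M_n=\int\Phi_n\,d\xi .
$$

By (17) with $\kappa'=2\kappa$, the period map of this linear problem is a contraction. It therefore has a solution $(u^0,U^0)$ of period $q$ in the laboratory frame. Local parabolic regularity gives $|U^0|+|U^0_Z|\le C\Omega$ upstream.

To find $U^0$ downstream, apply Duhamel's formula with the kernel $\Gamma$, treating $(a-a_0)u^0$ as a source. There are three contributions.

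* The source $(a-a_0)u^0$ is exponentially localized at the meniscus. It acts through $\Gamma_{ZZ}=O(T^{-3/2})$, so its effect vanishes as $X\to\infty$.
* The uptake by the empty lines contributes $-a_0M_0$ in the limit. This is because unit-step Riemann sums of $\int_0^\infty\Gamma(X-t,t)\,dt=1$ converge as $X\to\infty$.
* The jumps of $\mathcal M_n$ contribute $-a_0\Delta M\,d$.

Thus $U^0$ satisfies (11) up to $o(1)$ for $X\ge X_a/2$.

For $s_n=1$ and a small $\tau<\frac18$, we call cell $n$ *active* during $|T-n|<\tau$. Its *box* is the part $|Z-Z_n|<\frac14$ during that time. Its *core* is the part of the box with $|Z-Z_n|<\frac18$ and $T<n+\tau/2$.

Let $5\eta_*$ be the distance from $\theta$ to the nearer end of its interval. Choose first $\tau$ and then $\lambda$ small. By (10), (12), Proposition 1(a) and Lemma 2, the field $U^0$ has two properties:

* **(i)** $\eta_n\ge4\eta_*$ at every empty line outside the boxes.
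* **(ii)** If $s_n=1$ and the sink at line $n$ is omitted, then $\eta_n\le-4\eta_*$ for $\tau/4\le T-n\le\tau$.

### 5.2 Assumptions and static estimates

Fix a large $X_b$, independent of $\epsilon$. At an empty line with $X_n\ge X_b$, write $c-c_*=\alpha_n\psi+r_\perp$ with $\int\psi r_\perp=0$. We assume that, outside the boxes and up to the current time,

$$
|U|\le N\Omega,\qquad|w-\Phi|\le\delta_0\Omega,\qquad\eta_n\ge\eta_*,\qquad\alpha_n\le0 .\tag{18}
$$

The last two conditions refer to the lines just described. The constant $N$ is fixed in Section 5.7. After it we choose $X_b$ large and then $\delta_0$ small.

Let $\Lambda^2=\epsilon+\min(1,e^{-2X/\lambda})$. At these lines, (10) and (18) give $\epsilon\eta_n\asymp\Lambda^2$ and $|h|\le C\Lambda^2$. Inverting the Hessian on the complement of $\psi$ gives $|r_\perp|\le C(\Lambda^2+\alpha_n^2)$. Equation (7) then becomes

$$
\epsilon a_0\Delta M\,\eta_n=3\alpha_n^2\int|c_*|\psi^3+O\big(|\alpha_n|^3+|\alpha_n|\Lambda^2+\Lambda^4\big).\tag{19}
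$$

Hence $-\alpha_n\asymp\Lambda$. The lowest eigenvalue of $H=-\partial_\xi^2+f'(c)$ in the cell is therefore

$$
6\alpha_n\frac{\int c_*\psi^3}{\int\psi^2}+O(\Lambda^2)\asymp\Lambda .
$$

At all other lines, and between the lines, $H$ is uniformly positive.

Let $\omega=\Lambda$ within the distance $\sqrt\epsilon$ in $Z$ of a line, and $\omega=1$ elsewhere. A partition of unity on this scale has localization error $O(\epsilon)\ll\Lambda$. For $y$ supported outside the boxes we obtain

$$
\int\left(\epsilon^2y_Z^2+f'(c)y^2\right)dZ\ge\frac1C\int\left(\epsilon^{5/2}y_Z^2+\omega y^2\right)dZ .\tag{20}
$$

The same bound holds when $f'(c)$ is replaced by the difference quotient $\bar f$ of $f$ between $c$ and $b+\Phi$. This uses $b+\phi\le c_*$.

The function $r=w-\Phi$ solves $-r_{\xi\xi}+\bar fr=O(\epsilon\Omega)$. The maximum principle gives

$$
|w|+|w_\xi|+|w_{\xi\xi}|\le C\epsilon\Omega\qquad\text{for }\tfrac13\le|Z-Z_n|\le\tfrac12 .\tag{21}
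$$

Testing the equation with a cutoff times $r$ then yields, in every inactive cell,

$$
\int\omega r^2\,d\xi\le C\epsilon\Omega^2,\qquad\|r\|_{H^1(d\xi)}\le C\epsilon^{1/4}\Omega .\tag{22}
$$

We start at $T=\frac12$ from any state that satisfies (18) and

$$
\sup\,\Omega^{-1}\left(|U-U^0|+|U_Z-U^0_Z|\right)<\delta ,
$$

where $\delta$ is small but independent of $\epsilon$.

Every $U$ in this ball belongs to such a state. To see this, solve the second equation of (4) cell by cell. At the nondegenerate lines use the implicit function theorem. At the others take the simple negative root of (19), which exists by (i). Neighboring solutions agree up to exponentially small terms. A contraction argument removes these terms, because by (20) the inverse of $H$ grows only like a power of $1/\epsilon$.

### 5.3 Energy in an active cell

Let $\chi$ be the square of a smooth cutoff that equals 1 for $|Z-Z_n|\le\frac13$ and vanishes outside the cell. Let $W_b$ denote $W$ with $b$ in place of $c_0$, and set

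$$
\mathcal E=\int\chi^2\left[\tfrac12w_\xi^2+W_b(w)-(GSg+\epsilon^2b'')w\right]d\xi .
$$

In an active cell, $b-c_0$, $1-S$ and their derivatives are $O(\epsilon)$. Using $w_t=\epsilon U_{\xi\xi}$ and integrating by parts, we find

$$
\frac{d\mathcal E}{dt}+\frac{\mathcal D}2\le C\epsilon^2\!\int_{\operatorname{supp}\chi'}\!\left(\epsilon^2U^2+w_\xi^2+w_{\xi\xi}^2\right)d\xi+C\epsilon^3(1+|\mathcal E|),\tag{23}
$$

where $\mathcal D=\int\chi^2\epsilon^2U_\xi^2\,d\xi$.

The active period lasts $O(\epsilon^{-2})$ in $t$. By (21), $\mathcal E=E[\chi w]+o(1)$ is thus nonincreasing up to $O(\epsilon)$. By (22), it starts at $E[\phi_0]+o(1)$. Therefore

$$
\|w\|_{H^1(d\xi)}+\int\mathcal D\,dt\le C_0 ,\tag{24}
$$

where $C_0$ is independent of $\tau$, $\lambda$ and $N$ once $\epsilon$ is small.

We will also use the following consequence.

**(F)** *If $\mathcal D$ and $\epsilon$ are small, then $w$ is uniformly close to $\phi_0$ or $\phi_1$ on the cell.*

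Indeed, every local limit of translates of $w$ lies in $H^1$ and has a constant chemical potential. This constant must be zero. The limit is then $\phi_0$ or $\phi_1$ at the line, and zero far from it.

### 5.4 A weak estimate for all times

Let $\tilde F=F-F^0$ and $\tilde u=u-u^0$. Integrating (5) and (8) over $\xi$ and comparing with (16) gives

$$
\|\tilde F\|_n\le C\big(\|w-\Phi\|_{H^1(d\xi)}+\sqrt\epsilon\,\Omega\big).\tag{25}
$$

This is $O(\epsilon^{1/4}\Omega)$ in inactive cells and bounded in active ones. Since $X_a\to\infty$, Eq. (17) with $\kappa'=\kappa$ gives

$$
\iint e^{-\kappa X}\tilde Y_Z^2\le C\delta^2+o(1)
$$

on every unit time interval. Consequently, $(a-a_0)\tilde u$ has local $L^2_TH^{-1}$ norm at most $(C\delta+o(1))e^{-\kappa|X|}$.

To a point $(\hat Z,\hat T)$ with laboratory position $\hat X$ we assign a radius $R$. We put $R^2=\frac14\min(\hat T-\frac12,\hat X-X_a)$ if this number is at least 1, and $R=\tau/2$ otherwise. For $\varphi$ supported in $(-1,1)$, let $\varphi_R=R^{-1}\varphi((Z-\hat Z)/R)$.

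Apply Duhamel's formula to

$$
V\tilde u_T=a_0\tilde u_{ZZ}+\partial_Z^2\big[\tilde F+(a-a_0)\tilde u\big],
$$

and let $U^a$ be the part of $U-U^0$ generated by $\tilde F$ in active cells. We claim that, at time $\hat T$,

$$
\left|\langle U-U^0-U^a,\varphi_R\rangle\right|\le\big(C\delta+o(1)\big)\,\Omega(\hat X)\,\|\varphi\|_{H^3}.\tag{26}
$$

Take $\|\varphi\|_{H^3}=1$. At time lag $s$, the sources are tested against $\Gamma_{ZZ}(\cdot,s)*(a\varphi_R)$. Its $H^1$ norm on one cell is at most $C(R^2+s)^{-3/2}$. The sum of these norms over the cells, weighted with $\Omega$, is at most

$$
C(R^2+s)^{-1}\min\big(1,e^{\kappa(\hat X+R-s/2)}\big).
$$

By the choice of $R$, the integral of this expression over $0<s<\hat T-\frac12$ is at most $C\Omega\ln X_a$. The inactive cells thus contribute $O(\epsilon^{1/4}\ln X_a)\,\Omega$. The localized source and the initial state each contribute $(C\delta+o(1))\,\Omega$. This proves (26).

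The same bounds apply to the active cells, where $(R^2+s)^{-3/2}$ is summable. Hence $U$ is bounded by $C\Omega$ in $H^{-3}_{\rm loc}$ at all times.

At any line, all *other* active cells are at least $\frac12$ away, and each acts for the time $2\tau$. By (24), their total contribution to $U^a$ is $O(\tau)$, with a constant independent of $\lambda$ and $N$. We take $\tau$ so small that it changes $\eta_n$ by at most $\eta_*$.

### 5.5 Condensation

We show that, in an active cell outside its core,

$$
\|w-\Phi\|_{H^1(d\xi)}=o(1)\quad\text{uniformly in time.}\tag{27}
$$

It suffices to argue along a subsequence of an arbitrary sequence of solutions and cells with $\epsilon\to0$.

*Limit states.* By (24), $\iint\chi^2U_Z^2\,dZ\,dT\le C/\epsilon$. Interpolation with the $H^{-3}$ bound, together with (18) outside the box, gives $\epsilon\iint U^2\,dZ\,dT\to0$.

For almost every $T$, therefore, $\epsilon U\to0$ in $L^2(d\xi)$, and $\chi w$ is a bounded Palais-Smale sequence for $E$. Such sequences are precompact in $H^1$, since the problem without a line has no nonzero solution. Their limit points are $\phi_0$ and $\phi_1$.

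Now use (23) with a cutoff that also vanishes for $|Z-Z_n|\le\frac1{16}$. The time integral of the right side tends to zero. This proves (27) for $|Z-Z_n|\ge\frac18$.

*The line cannot stay empty.* Suppose that $c<0$ in the cell until $T=n+\tau/3$. The limit is then $\phi_0$ at almost all of these times, so $\tilde F$ cancels the sink at line $n$.

For a smooth weight $\vartheta(T)$ of unit mass, supported in $(n+\tau/4,n+\tau/3)$, we have

$$
\partial_Z^2\int U\vartheta\,dT=-P\int\big[U-F-(a-a_0)u\big]\vartheta'\,dT .
$$

Applying this identity to $\vartheta'$ and then to $\vartheta$ improves the $H^{-3}$ bound on the time average to an $H^1$ bound. For small $\delta$ and $\epsilon$, Eq. (26) therefore controls that average pointwise.

By (ii), the average of $\eta_n$ is at most $-2\eta_*$. But (7) gives $\eta_n\ge-o(1)$ while $c<0$. This is a contradiction.

*The line fills.* So $\max c=0$ at some time $t_1$ with $T\le n+\tau/3$. If $\int_{t_1}^{t_1+1}\mathcal D\,dt$ tended to zero, $w$ would change by $o(1)$ in $H^{-1}_{\rm loc}(d\xi)$ during this interval, and by (24) also uniformly. By (F), $w(t_1)$ would approach $\phi_0$ or $\phi_1$. Neither has $\max c=0$.

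A fixed amount of energy is therefore lost, and all later limits equal $\phi_1$. It follows that $\mathcal E\le E[\phi_1]+o(1)$ for $T\ge n+\tau/2$. Minimizing sequences of $E$ converge to $\phi_1$ in $H^1$, which completes the proof of (27).

In particular, (20) now holds everywhere outside the cores.

### 5.6 A gradient estimate

For a point outside the boxes, the cylinder $|Z-\hat Z|<R$, $\hat T-R^2<T\le\hat T$ avoids the cores. We prove that

$$
\int_{|Z-\hat Z|<R/2}U_Z^2(Z,\hat T)\,dZ\le C\Omega^2/R .\tag{28}
$$

Let $\Phi^*=\Phi$ if $\hat X\le X_a-1$, and $\Phi^*=0$ otherwise. Let $\mathcal R$ be the value of $\epsilon U$ in (4) at $c=b+\Phi^*$. Define

$$
\Psi=\frac V\epsilon\int_{\hat Z}^Z\Phi^*_T\,dZ,\qquad J=U_Z-\Psi .
$$

Differentiating (4) in time gives

$$
VJ_T=(HJ_Z+V\gamma)_Z-V\Psi_T,\qquad
\epsilon\gamma=\big[f'(c)-f'(b+\Phi^*)\big](b+\Phi^*)_T+\mathcal R_T .\tag{29}
$$

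In the first case, $|\Psi|+|\Psi_T|\le C\Omega$, $|(b+\Phi)_T|\le C\Lambda$ and $\|\mathcal R_T\|_{L^2(d\xi)}\le C\epsilon\Omega$. Equation (22) then gives $\int\gamma^2/\omega\,dZ\le C\Omega^2$ per cell.

In the second case $\Psi=0$. Since $b'$ and $S'$ are $O(\epsilon e^{-2(X-X_a)/\lambda})$, the same integral is at most $C\sqrt\epsilon\,e^{-4(X-X_a)/\lambda}$.

Rescale the cylinder to $R=1$ without rescaling $U$. The source terms remain bounded, because $X-X_a\ge2R^2$ on the large cylinders. For $\frac12\le r<r'\le1$, let $\chi$ be the square of a cutoff between the subcylinders $Q_r$ and $Q_{r'}$.

Test (29) with $\chi^2J$ and put $y=(\chi J)_Z$. The principal term is $\langle y,Hy\rangle$, which is controlled by (20). The commutator terms are bounded by

$$
C(r'-r)^{-4}\|J\|^2+C(\epsilon/R)^2\int\chi_Z^2J_Z^2 .
$$

Since $\chi_Z^2\le C(r'-r)^{-2}\chi$, an integration by parts gives

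$$
\int\chi_Z^2J_Z^2\le C(r'-r)^{-2}\|J\|\,\|y_Z\|+C(r'-r)^{-4}\|J\|^2 .
$$

The factor $\|y_Z\|$ is absorbed by (20). We arrive at

$$
\mathcal A(r):=\sup_T\int_{Q_r}J^2\,dZ+\iint_{Q_r}\omega J_Z^2\le\frac C{(r'-r)^4}\iint_{Q_{r'}}J^2+C\Omega^2 .
$$

If the cylinder reaches $T=\frac12$, we truncate it there and use the initial bound on $U_Z$.

The weight $\omega$ is at least $\sqrt\epsilon$, and it is small only on a fraction $O(\sqrt\epsilon)$ of the interval. Thus $\int\omega^{-1}\le C$, and $\|J_Z\|_{L^1}^2\le C\int\omega J_Z^2$. We combine this with the bound $\|J\|_{H^{-4}}\le C\Omega$ and with the interpolation inequality

$$
\|J\|^2\le\sigma\|J_Z\|^2_{L^1}+C\sigma^{-8}\|J\|^2_{H^{-4}},\qquad0<\sigma<1 .
$$

The result is $\mathcal A(r)\le\frac12\mathcal A(r')+C(r'-r)^{-36}\Omega^2$. By the standard iteration lemma [18, Lemma 6.1], an inequality of this form implies $\mathcal A(\frac12)\le C\Omega^2$. This is (28).

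### 5.7 Closing the argument

By (25) and (27), we may replace $U^a$ in (26) by the field $U^c$ generated in the cores alone. Outside the boxes, $|U^0|+|U^c|\le N_0\Omega$. By (24), $N_0$ is independent of $N$, and we fix $N=N_0+1$.

The fields $U^0$ and $U^c$ satisfy (28) by linear parabolic regularity. Taking for $\varphi$ a mollifier of width $\sigma$, we obtain outside the boxes

$$
|U-U^0-U^c|\le\left[C\sqrt\sigma+C_\sigma\big(\delta+o(1)\big)\right]\Omega .
$$

Choose $\sigma$, then $\delta$, and then $\epsilon$ small. All four conditions in (18) now hold with room to spare:

* $|U|\le(N-\frac12)\Omega$, by the last estimate.
* $|w-\Phi|=o(1)\,\Omega$, by (22) and (27).
* $\eta_n\ge2\eta_*$, by (i) and the choice of $\tau$.
* $\alpha_n\le-\sqrt\epsilon/C$, by (19).

The solution is bounded in uniformly local $H^1$, so the local theory of semilinear parabolic equations continues it. Hence (18) never fails, and (22) and (27) hold for all times. Theorem 1 follows. ∎

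## 6. Stability of the locked stripes in 2D

In two dimensions, $\partial_x^2$ in (1) becomes the Laplacian, with periodic conditions over a width $L_y$. For lines parallel to the meniscus, the solutions of Theorem 1 are also solutions of this problem.

**Theorem 2.** *Fix any $L_y$. For sufficiently small $\epsilon$, the linearization about these solutions damps every square-integrable perturbation with nonzero transverse wavenumber exponentially in $H^{-1}$.*

*Proof.* Let $|k_y|\ge k_0=2\pi/L_y$ and $B=-\partial_\xi^2+k_y^2$. A perturbation $z\,e^{ik_yy}$ obeys $z_t=-B(H+k_y^2)z$. The quantity $I=\langle z,B^{-1}z\rangle$ therefore satisfies

$$
\dot I=-2\langle z,(H+k_y^2)z\rangle .
$$

Since $f'\ge-1$ and $B(B-1)\ge-\frac14$, we always have $\dot I\le I/2$. Whenever $H\ge-k_0^2/2$, we have $\dot I\le-k_0^4I$.

By (20) and (F), the condition $H\ge-k_0^2/2$ can fail only while $\mathcal D$ exceeds a positive constant in an active cell. By (24), this lasts for a time $t$ that is bounded independently of $\epsilon$ in each forcing period. Over one period, $I$ is thus multiplied by at most $C(k_0)\exp(-k_0^4L_{\rm pre}/v)$. This factor is less than 1 for small $\epsilon$. ∎

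## 7. Conclusions and outlook

For widely spaced lines, the Cahn-Hilliard model of LB transfer locks at every rational ratio in (0,1]. The deposited sequence and the limiting tongue boundaries are explicit. The width of a tongue depends on the ratio only through its denominator $q$, and it decays like $q^{-1/2}e^{-Pq/4}$. For $P\ge8$ the tongues form a complete devil's staircase. In this regime, these results establish three effects seen numerically in Ref. [3]: higher-order locking, patterning induced by the prestructure, and transverse stability of parallel stripes.

The theorem requires $l_s/L_{\rm pre}$ to be small and then $L_{\rm pre}$ to be large, in particular $X_a\gg1$. It gives no practical bound on $L_{\rm pre}$, and for a fixed geometry it guarantees only finitely many tongues. Selection from arbitrary histories is proved for the recurrence (13), while the full equation is treated near each locked state.

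Weak forcing of the self-sustained oscillation at $c_0=-0.9$, ratios above one, and prestructures perpendicular to the meniscus remain open.
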